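\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sdet}{\operatorname{det}^{1/2}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Fourier}{\mathcal{F}}
\newcommand{\con}{\overline}

\title{A short proof of the Lefschetz fixed point formula for symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism of the prequantum bundle of a compact K\"ahler manifold is quantized by a sequence of Fourier integral operators. When the underlying symplectomorphism has non-degenerate fixed points, a theorem of Charles gives the trace of these operators, asymptotically, as a sum over the fixed points. We prove this theorem, index and remainder included, from the definition of the operators, using only calculus and linear algebra. The exponential factor of the Schwartz kernel has maximal modulus on the graph of the symplectomorphism. The first order condition for this maximum is a linear equation, and it determines the contribution of each fixed point.
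\end{abstract}

Let $M$ be a compact K\"ahler manifold of complex dimension $n$, with a prequantum bundle $L$ and a half-form bundle $\delta$. Suppose that a symplectomorphism $\Phi$ of $M$ has been lifted to automorphisms $\Phi_L$ of $L$ and $\Psi$ of $\delta$. To these lifts Charles \cite{Ch07,Ch10} attaches a class $U(\Phi_L,\Psi)$ of sequences $(T_k)$, where $T_k$ is a unitary operator of $H^0(M,L^k\otimes\delta)$. The main theorem of \cite{Ch10} says that, if the graph of $\Phi$ is transverse to the diagonal, then
\begin{equation}\label{eq:intro}
\Tr(T_k)=\sum_{x=\Phi(x)}\frac{i^{m_x}\,u_x^k}{|\det(\id-T_x\Phi)|^{1/2}}+O(k^{-1}).
\end{equation}
Here $\Phi_L$ acts on $L_x$ as multiplication by $u_x$, and $m_x\in\Z/4\Z$ is an index of Maslov type.

Our purpose is to give a short and self-contained proof. The Schwartz kernel of $T_k$ is essentially $(k/2\pi)^nF^k$ times an amplitude. As in the earlier proofs, we integrate the kernel over the diagonal, and each fixed point contributes a Gaussian integral. The substance of the theorem is the identification of this Gaussian, which we obtain as follows.
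\begin{itemize}
\item Near a fixed point, $M^2$ has a complex coordinate $Z$ in which the diagonal is the real subspace. The graph is tangent to the image of this subspace by an explicit linear map $P$.
\item Since $F$ is holomorphic to second order, $2\log|F|=\re\langle BZ,Z\rangle-|Z|^2$ to second order, for some complex symmetric $B$. The Gaussian we want has matrix $\id-B$.
\item Since $|F|$ is maximal on the graph, the critical point equation $BZ=\con Z$ holds on the tangent space of the graph. Thus $BP=\con P$.
\end{itemize}
Both the modulus and the index in \eqref{eq:intro} are read off from this last equation. We prove the formula in the full generality of \cite{Ch10}. Theorem \ref{th:general} treats an arbitrary auxiliary line bundle and an arbitrary symbol, and theorem \ref{th:main} treats generalized half-form bundles. They are theorems 4.3.1 and 5.3.1 of \cite{Ch10}. The existence and the composition law of the operators, which \cite{Ch10} deduces from \cite{Ch07}, are separate results that we neither use nor reprove.

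The original proof starts from proposition 2.2 of \cite{Ch03}, a result on Lagrangian sections which expresses the second covariant derivatives of $F$ through an oblique projection of $T(M^2)\otimes\C$. It then evaluates this projection on the diagonal by solving a linear system, and applies the stationary phase lemma with a complex phase. Here the equation $BZ=\con Z$ replaces the first two steps, and dominated convergence suffices for the third. No covariant derivative of $F$ is computed, and the invariance of the connection under $\Phi_L$ is never used.

A second approach goes back to Zelditch \cite{Ze}, who quantized symplectomorphisms by compressing them with the Szeg\H{o} projector. Trace asymptotics in that setting were obtained by Paoletti \cite{Pa1,Pa2}, Ioos \cite{Io}, and Andersen and Petersen \cite{AP}. These works rest on near-diagonal expansions of the Szeg\H{o} or Bergman kernel. They also cover fixed point sets of positive dimension, which we do not consider.

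All definitions below are those of \cite{Ch10}, and so is the determinant identity \eqref{eq:det}, obtained there by a similar factorization. The principle that a holomorphic phase generates a canonical transformation along the set where the weighted modulus is critical is familiar for Fourier integral operators in the complex domain, cf.\ \cite{Sj} and \cite[section 3]{CHS}. What we add is the remark that, in the coordinate $Z$, this principle alone yields the fixed point formula. The rescaling and parity argument for the remainder is a classical form of Laplace's method, cf.\ for instance \cite{Et}.

Section \ref{sec:linear} contains the linear algebra and the definition of the index. The trace is computed in section \ref{sec:kahler}, and the result is specialized to half-form bundles in section \ref{sec:half}.

\section{Half-forms and the index}\label{sec:linear}

\subsection{The Cayley transform}\label{sec:cayley}

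Let $(S,\om)$ be a real symplectic vector space of dimension $2n$, and let $j$ be a complex structure for which $\langle X,Y\rangle=\om(X,jY)$ is a scalar product. We extend $\langle\cdot,\cdot\rangle$ to a complex \emph{bilinear} form on $S\otimes\C$ and put $|Z|^2=\langle Z,\con Z\rangle$. The projectors of the splitting $S\otimes\C=E\oplus\con E$, where $E=\ker(j-i\id)$, are $\Pi=\frac12(\id-ij)$ and $\con\Pi$.

Given a linear symplectomorphism $g$ of $S$ with $\id-g$ invertible, set
\[
A=\tfrac12(\id+g)(\id-g)^{-1}j,\qquad P=\Pi g+\con\Pi .
\]

\begin{prop}
The real endomorphism $A$ is symmetric, $P-\con P$ is invertible, and
\begin{gather}
\tfrac12\id+iA=P\,(P-\con P)^{-1},\label{eq:cayley}\\
\det\bigl(\tfrac12\id+iA\bigr)=(-1)^n\,\frac{\det(\Pi g|_E)}{\det(\id-g)}.\label{eq:det}
\end{gather}
\end{prop}

\begin{proof}
If $jX=(\id-g)X'$ and $jY=(\id-g)Y'$, then
\[
2\langle AX,Y\rangle=\om(X'+gX',Y'-gY')=\om(gX',Y')+\om(gY',X'),
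\]
so $A$ is symmetric. Equation \eqref{eq:cayley} follows from
\[
P+\con P=\id+g,\qquad P-\con P=ij(\id-g),\qquad (ij)^2=\id .
\]
Finally, $P$ agrees with $\Pi g$ on $E$ and induces the identity on the quotient by $E$. So $\det P=\det(\Pi g|_E)$. Since $\det(ij)=(-1)^n$, we get \eqref{eq:det}.
\end{proof}

Because $A$ is real and symmetric, the eigenvalues $\lambda_1,\dots,\lambda_{2n}$ of $\frac12\id+iA$ have real part $\frac12$. Using principal square roots, we set
\begin{equation}\label{eq:root}
\sdet\bigl(\tfrac12\id+iA\bigr)=\lambda_1^{1/2}\cdots\lambda_{2n}^{1/2}.
\end{equation}
This is the branch used in \cite{Ch10}, since it is continuous on the space of symmetric $A$ and positive at $A=0$.

\subsection{Half-form morphisms}\label{sec:morphisms}

Fix an integer $p\geqslant1$. A \emph{generalized half-form line} of $(S,j)$ is a complex line $\delta$ with an identification $\delta^{\otimes2p}\simeq(\wedge^nE^*)^{\otimes p}$. Ordinary half-forms correspond to $p=1$.

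Let $g:S_a\to S_b$ be a symplectic isomorphism between two spaces with such data. The form $\frac1i\om(V,\con V)$ is positive definite on $gE_a$ and negative definite on $\con E_b$. Hence $\Pi_bg:E_a\to E_b$ is invertible. Its inverse, which is the map appearing in \cite{Ch10}, is the projection of $E_b$ to $gE_a$ along $\con E_b$, followed by $g^{-1}$. Pulling back by this inverse gives an isomorphism $\wedge^nE_a^*\to\wedge^nE_b^*$. A linear map $\Psi:\delta_a\to\delta_b$ is a \emph{half-form morphism} over $g$ if $\Psi^{\otimes2p}$ is the $p$-th tensor power of that isomorphism.

When source and target coincide, a half-form morphism is therefore the multiplication by a number $z$ such that
\begin{equation}\label{eq:z}
\bigl(z^2\det(\Pi g|_E)\bigr)^p=1 .
\end{equation}

\subsection{The index}

Let $p'=p$ for even $p$, and $p'=2p$ for odd $p$. Suppose that $(g,z)$ satisfies \eqref{eq:z} and that $\id-g$ is invertible. By \eqref{eq:det}, the square of
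\[
w=z\,\sdet\bigl(\tfrac12\id+iA\bigr)\,|\det(\id-g)|^{1/2}
\]
is $\pm z^2\det(\Pi g|_E)$, so $w^{2p'}=1$. There is thus a unique $m_p(g,z)\in\Z/2p'\Z$ with
\begin{equation}\label{eq:index}
z\,\sdet\bigl(\tfrac12\id+iA\bigr)=\frac{e^{i\frac{\pi}{p'}m_p(g,z)}}{|\det(\id-g)|^{1/2}} .
\end{equation}
This is how the \emph{index} is defined in \cite[sections 2.2 and 3]{Ch10}. For $p=1$ the numerator is $i^{m_1(g,z)}$.

\section{Quantization with an auxiliary bundle}\label{sec:kahler}

\subsection{Fourier integral operators}

Let $(M,\om,j)$ be a compact K\"ahler manifold of complex dimension $n$. Its Liouville measure $\mu=|\om^n|/n!$ is the Riemannian measure of the metric $\om(\cdot,j\cdot)$. Let $L$ and $K$ be Hermitian holomorphic line bundles over $M$, and assume that $L$ has Chern curvature $\frac1i\om$. This means that
\begin{equation}\label{eq:curv}
\om=-i\partial\con\partial\log|\sigma|^2
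\end{equation}
for every local holomorphic frame $\sigma$ of $L$. We give $\Hilb_k=H^0(M,L^k\otimes K)$ the $L^2$ scalar product defined by $\mu$.

Equip $M^2$ with the complex structure $(j,-j)$. If $(s_l)$ is an orthonormal basis of $\Hilb_k$, the Schwartz kernel of an endomorphism $T_k$ is $T_k(x,y)=\sum_l(T_ks_l)(x)\otimes\con{s_l(y)}$. On the diagonal the metrics of $L$ and $K$ turn it into a function, and
\begin{equation}\label{eq:tr}
\Tr(T_k)=\int_MT_k(y,y)\,d\mu(y).
\end{equation}

Let $\Phi$ be a symplectomorphism of $M$, and let $\Phi_L$ be a lift to $L$ which preserves metric and connection. Put $\Gamma=\{(\Phi(y),y):y\in M\}$. A sequence $(T_k)$ belongs to the space $\Fourier(\Phi_L)$ of Fourier integral operators if, uniformly on $M^2$,
\begin{equation}\label{eq:fio}
T_k(x,y)=\Bigl(\frac k{2\pi}\Bigr)^nF^k(x,y)\,a(x,y,k)+O(k^{-\infty}),
\end{equation}
where $F$ and $a(\cdot,k)$ are smooth sections of $L\boxtimes\con L$ and $K\boxtimes\con K$ with the following properties.
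\begin{itemize}
\item $F(\Phi(y),y)=\Phi_L(v)\otimes\con v$ for unit vectors $v\in L_y$, and $|F|<1$ outside $\Gamma$. In particular $|F|$ attains its maximum at every point of $\Gamma$.
\item $a(\cdot,k)\sim a_0+k^{-1}a_1+\cdots$ in the $\mathcal C^\infty$ topology.
\item $\con\partial F$ and the $\con\partial a_l$ vanish to infinite order on $\Gamma$.
\end{itemize}
The \emph{symbol} of $(T_k)$ is $\Psi(y)=a_0(\Phi(y),y)$, viewed through the metric as a linear map $K_y\to K_{\Phi(y)}$.

\subsection{Trace estimate}

Suppose that $\Gamma$ is transverse to the diagonal, that is, $\id-T_x\Phi$ is invertible at each fixed point $x$. The fixed points are then isolated, hence finite in number.

\begin{theo}[Charles]\label{th:general}
Let $(T_k)\in\Fourier(\Phi_L)$ have symbol $\Psi$. Then
\[
\Tr(T_k)=\sum_{x=\Phi(x)}z_x\,\sdet\bigl(\tfrac12\id+iA_x\bigr)\,u_x^k+O(k^{-1}),
\]
with the following notation at a fixed point $x$:
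\begin{itemize}
\item $u_x$ and $z_x$ are the scalars by which $\Phi_L$ and $\Psi$ act on $L_x$ and $K_x$;
\item $A_x=\frac12(\id+T_x\Phi)(\id-T_x\Phi)^{-1}j_x$, and the square root is \eqref{eq:root}.
\end{itemize}
\end{theo}

Fix such a point $x$, and use the notation of section \ref{sec:cayley} with $S=T_xM$ and $g=T_x\Phi$. We identify a neighborhood of $x$ with a neighborhood of $0$ in $(S,j)$ by a holomorphic chart whose differential at $x$ is the identity. The first of the next two lemmas finds the Gaussian, and the second integrates it.

\begin{lem}\label{lem:phase}
Near $0$ one has $F(X,X)=u_x\,e^{-f(X)}$, where $f$ is smooth and
\[
f(X)=\tfrac12\langle HX,X\rangle+O(|X|^3),\qquad H=\bigl(\tfrac12\id+iA\bigr)^{-1}.
\]
\end{lem}

\begin{proof}
The remainders below are Taylor remainders of smooth functions, so they may be differentiated.

Take a holomorphic frame $\sigma$ of $L$ near $0$. By \eqref{eq:curv}, the Taylor polynomial of degree two of $-\log|\sigma|^2$ is $\frac12|X|^2+2\re q(X)$ with $q$ a holomorphic polynomial. After replacing $\sigma$ by $e^q\sigma$,
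\begin{equation}\label{eq:frame}
\log|\sigma(X)|^2=-\tfrac12|X|^2+O(|X|^3).
\end{equation}
To a point $(X,Y)$ of $M^2$ near $(0,0)$ we give the coordinate
\[
Z=\Pi X+\con\Pi Y=\tfrac12(X+Y)-\tfrac i2\,j(X-Y)\ \in\ S\otimes\C .
\]
This is a holomorphic chart for $(j,-j)$, and $|Z|^2=\frac12(|X|^2+|Y|^2)$. On the diagonal $Z=X$. On $\Gamma$, where $X=\Phi(Y)$, we have $Z=PY+O(|Y|^2)$.

Write $F(X,Y)=u_x\,e^{\psi(Z)}\,\sigma(X)\otimes\con{\sigma(Y)}$ with $\psi(0)=0$. Since $\con\partial\psi=O(|Z|^2)$, the Taylor polynomial of degree two of $\psi$ is holomorphic:
\[
\psi(Z)=\langle V,Z\rangle+\tfrac12\langle BZ,Z\rangle+O(|Z|^3),
\]
with $V\in S\otimes\C$ and $B$ complex linear and symmetric. By \eqref{eq:frame},
\[
\log|F|=\re\psi(Z)-\tfrac12|Z|^2+O(|Z|^3).
\]
Up to $O(|Z|^2)$, the differential of this function at $Z$ is
\[
W\longmapsto\re\langle V+BZ-\con Z,\,W\rangle,\qquad W\in S\otimes\C .
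\]
The differential vanishes on $\Gamma$, because $|F|$ is maximal there. Hence
\[
V+BPY-\con PY=O(|Y|^2)\qquad\text{for $Y\in S$ near $0$},
\]
which means that $V=0$ and $BP=\con P$.

On the diagonal, $F(X,X)=u_x\,e^{\psi(X)}|\sigma(X)|^2$ now has the required form with $H=\id-B$. Moreover $HP=P-\con P$, so $H(\frac12\id+iA)=\id$ by \eqref{eq:cayley}.
\end{proof}

In a real orthonormal eigenbasis of $A$ we have $\langle HX,X\rangle=\sum_rX_r^2/\lambda_r$, and $\re(1/\lambda_r)>0$ for all $r$. So there are $c>0$ and an open ball $D$ centered at $0$ such that $f$ is smooth near the closure of $D$ and
\begin{equation}\label{eq:lower}
\re f(X)\geqslant c|X|^2\quad\text{on }D.
\end{equation}
Let $dX$ be the Euclidean measure of $S$.

\begin{lem}\label{lem:laplace}
For every smooth function $b$ with compact support in $D$,
\[
\Bigl(\frac k{2\pi}\Bigr)^n\int_Se^{-kf(X)}b(X)\,dX=b(0)\,\sdet\bigl(\tfrac12\id+iA\bigr)+O(k^{-1}).
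\]
\end{lem}

\begin{proof}
After rescaling, the left-hand side is $J(k^{-1/2})$, where
\[
J(t)=(2\pi)^{-n}\int_Se^{-t^{-2}f(tX)}\,b(tX)\,dX .
\]
By Taylor's formula, $t^{-2}f(tX)=\int_0^1(1-s)f''(stX)(X,X)\,ds$. So the integrand, taken to be zero when $tX\notin D$, extends smoothly to all $(t,X)\in\R\times S$. By the same formula and \eqref{eq:lower}, each of its $t$-derivatives is bounded by $C(1+|X|)^Ne^{-c|X|^2}$ for some $C$ and $N$ independent of $t$. Therefore $J$ is smooth on $\R$.

The substitution $X\mapsto-X$ shows that $J$ is even, so $J(t)=J(0)+O(t^2)$. Finally,
\[
J(0)=b(0)\prod_{r=1}^{2n}\frac1{\sqrt{2\pi}}\int_\R e^{-s^2/(2\lambda_r)}\,ds=b(0)\prod_{r=1}^{2n}\lambda_r^{1/2},
\]
with principal square roots, as in \eqref{eq:root}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:general}]
Insert \eqref{eq:fio} into \eqref{eq:tr}. Take the balls $D$ of the various fixed points disjoint, and in each of them choose a cutoff function $\chi_x$ equal to $1$ near $x$. On the compact support of $1-\sum\chi_x$ we have $|F(y,y)|<1$, so this part of the integral is $O(k^{-\infty})$.

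In the chart at $x$, we have $d\mu=\rho\,dX$ with $\rho(0)=1$. By \eqref{eq:lower}, replacing $a$ by $a_0$ changes the contribution of $x$ by $O\bigl(k^{n-1}\int e^{-ck|X|^2}dX\bigr)=O(k^{-1})$. We conclude by lemmas \ref{lem:phase} and \ref{lem:laplace}, taking $b(X)=\chi_x(X)\rho(X)a_0(X,X)$, for which $b(0)=z_x$.
\end{proof}

\subsection{The holomorphic case}

The following comparison is not needed for the proof. Suppose that $g$ commutes with $j$, and let $\zeta_1,\dots,\zeta_n$ be the eigenvalues of the unitary map $h=g|_E$. On $E\oplus\con E$ we have $P=h\oplus\id$ and $\con P=\id\oplus\,\con h$. So the eigenvalues of $H=\id-\con PP^{-1}$ are the numbers $1-\zeta_r^{-1}$, each taken twice, and \eqref{eq:root} gives
\[
\sdet\bigl(\tfrac12\id+iA\bigr)=\frac1{\det(\id-h^{-1})}.
\]
As observed in \cite[section 4.4]{Ch10}, the terms of theorem \ref{th:general} are then those of the holomorphic Lefschetz formula of Atiyah and Bott \cite{AB}.

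\section{Quantization with half-forms}\label{sec:half}

\subsection{Unitary operators}

Let $\delta$ be a generalized half-form bundle, that is, a line bundle over $M$ with an identification $\delta^{\otimes2p}\simeq(\wedge^{n,0}T^*M)^{\otimes p}$. The identification gives $\delta$ a metric and a holomorphic structure, and we take $K=\delta$.

Let $\Phi$ and $\Phi_L$ be as in section \ref{sec:kahler}. Let $\Psi$ be a lift of $\Phi$ to $\delta$ such that each $\Psi(y):\delta_y\to\delta_{\Phi(y)}$ is a half-form morphism over $T_y\Phi$, in the sense of section \ref{sec:morphisms}. The class $U(\Phi_L,\Psi)$ consists of the unitary elements of $\Fourier(\Phi_L)$ whose symbol is $\Psi$.

\subsection{The fixed point formula}

\begin{theo}[Charles]\label{th:main}
If the graph of $\Phi$ is transverse to the diagonal, every $(T_k)\in U(\Phi_L,\Psi)$ satisfies
\[
\Tr(T_k)=\sum_{x=\Phi(x)}\frac{e^{i\frac\pi{p'}m_p(T_x\Phi,\,z_x)}\;u_x^k}{|\det(\id-T_x\Phi)|^{1/2}}+O(k^{-1}),
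\]
where $u_x$ and $z_x$ are the scalars by which $\Phi_L$ and $\Psi$ act on $L_x$ and $\delta_x$.
\end{theo}

\begin{proof}
At a fixed point, $\Psi(x)$ is a half-form morphism from $\delta_x$ to itself, so $(T_x\Phi,z_x)$ satisfies \eqref{eq:z}. Substitute \eqref{eq:index} into theorem \ref{th:general}.
\end{proof}

For $p=1$ this is formula \eqref{eq:intro}, with $m_x=m_1(T_x\Phi,z_x)$.

\end{document}
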